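# The length of the iteration of Cox rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gagliardi proved that the iteration of Cox rings of a spherical variety reaches a factorial ring after two steps. We extend this to reductive group actions of any complexity $c$, on a class of varieties containing all almost homogeneous varieties with constant units and all Fano type varieties. The maximal number of steps on this class is exactly $\max\{2,d(c)+1\}$, where $d(c)$ is the largest derived length of a finite solvable group acting faithfully on a rationally connected $c$-fold. We prove that $d(c)=5\log_9c+O(1)$, with explicit constants.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic zero. Varieties are irreducible. A variety is *rationally connected* if a smooth projective model of it is. We write $\Gamma^{(i)}$ for the derived series of a group and $\operatorname{dl}\Gamma$ for its derived length. The *complexity* of an action of a connected linear group $G$ on $X$ is $\operatorname{trdeg}k(X)^B$, where $B\subseteq G$ is a Borel subgroup.

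Call a normal variety $X$ *admissible* if $\mathcal O(X)^*=k^*$ and $\operatorname{Cl}X$ is finitely generated. A smooth admissible $Y$ has a characteristic space, or universal torsor, $\widehat Y\to Y$. Its ring of functions is the Cox ring $\mathcal R(Y)$. Put
$$X_0=X_{\rm reg},\qquad X_{i+1}=\widehat{X_i},\qquad \mathcal R_i(X)=\mathcal O(X_i).$$
The iteration is *defined* if every $X_i$ is admissible. Its *length* is
$$\ell(X)=\inf\{i:\operatorname{Cl}X_i=0\}.$$
The ring $\mathcal R_i(X)$ is factorial for $i\ge\ell(X)$. When the rings are finitely generated, this is the usual iteration $\mathcal R_1=\mathcal R(X)$, $\mathcal R_{i+1}=\mathcal R(\operatorname{Spec}\mathcal R_i)$; see [ADHL, §1.6]. We do not need finite generation.

### Previous results

* Gagliardi [Ga, Theorem 1.1] proved $\ell(X)\le2$ for spherical varieties with constant units. This is complexity zero.
* For torus actions of complexity one, Arzhantsev, Braun, Hausen and Wrobel obtained the bound $4$ [ABHW, HW].
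* Vezier proved termination for almost homogeneous varieties of complexity one [V1], and the bound $4$ for almost homogeneous $\mathrm{SL}_2$-threefolds [V2].
* Braun [Br] proved finite generation and termination for Fano type varieties.
* Braun and Moraga [BM] bounded the length for Fano type varieties and klt singularities in terms of the dimension. For klt singularities they also bounded it in terms of the complexity of a torus action. Their constants come from the Jordan property and are not explicit.

### New results

Say that a normal variety $X$ has **property (RC)** if every connected finite étale Galois cover $Y\to X_{\rm reg}$ with solvable group is rationally connected and satisfies $\mathcal O(Y)^*=k^*$. By Proposition 3.2, this holds in each of the following cases.

1. $X$ has a dense orbit under a connected linear group, and $\mathcal O(X)^*=k^*$.
2. $X$ is projective of Fano type.
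3. $X$ has an action of complexity at most one, and its iteration is defined.

Let $\mathcal C_n$ be the class of finite groups acting faithfully and birationally on some rationally connected $n$-fold. Put
$$d(n)=\sup\{\operatorname{dl}\Gamma:\Gamma\in\mathcal C_n\text{ solvable}\}.$$

**Theorem A.** *Let $X$ have property (RC). Let a connected reductive group, possibly trivial, act on $X$ with complexity $c$. Then the iteration is defined and*
$$\ell(X)\le\max\{2,\ d(c)+1\}.$$
*For every $c\ge0$, equality holds for some such $X$. For an arbitrary connected linear group, $\ell(X)\le d(c)+2$.*

**Theorem B.** *For every $n\ge1$,*
$$5\log_9n-2<d(n)<5\log_9n+16.$$

Classical classifications give $d(0)=0$, $d(1)=3$ and $d(2)=4$; see §4.4.

**Corollary C.**

(a) *For reductive actions on varieties with property (RC), the maximal lengths in complexity $0,1,2$ are $2,4,5$. In complexity $c\ge1$ one has $\ell(X)<5\log_9c+17$, whatever the dimension of $X$.*

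(b) *The maximal length for Fano type varieties of dimension $n\ge2$ lies strictly between $5\log_9(n-1)-2$ and $5\log_9n+17$.*

The case $c=0$ is Gagliardi's theorem. The case $c=1$ extends the bound $4$ to all reductive groups. Part (b) replaces the constant of Braun and Moraga for Fano type varieties by one that is optimal up to an additive constant.

To my knowledge Theorem B is also new. The explicit bound I know in all dimensions is Haution's [Ha, (12.12)]: a finite $p$-subgroup of the Cremona group of rank $n$ has derived length at most $1+\lfloor\log_pn\rfloor+\lfloor n/(p-1)\rfloor$. For fixed $p$ this is linear in $n$. Theorem B is logarithmic and covers all finite solvable groups.

We do not determine $d(n)$ exactly for $n\ge3$. For almost homogeneous varieties alone, we show that logarithmic growth occurs, but we do not determine the leading constant.

## 2. The Cox tower and finite covers

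Comparing the iteration with a tower of finite covers is an idea of Braun [Br]. We prove the form that we need.

Let $Y$ be smooth and let $M$ be a finitely generated abelian group. A torsor under $\operatorname{Spec}k[M]$ has the form $\operatorname{Spec}_Y\bigoplus_{m\in M}L_m$. Its *type* is the homomorphism $M\to\operatorname{Pic}Y$, $m\mapsto[L_m]$. We use two standard facts [CTS, §§2.0–2.1].

* **(T1)** If $\mathcal O(Y)^*=k^*$, every homomorphism $M\to\operatorname{Pic}Y$ is the type of a torsor, unique up to isomorphism.
* **(T2)** If $M$ is free and the type is injective, the total space $T$ satisfies $\mathcal O(T)^*=\mathcal O(Y)^*$ and $\operatorname{Pic}T=\operatorname{Pic}Y/M$.

Let $Y$ be smooth and admissible. The torsor $\widehat Y$ has the identity as its type. Let $q:Y^+\to Y$ be the torsor whose type is the inclusion of the torsion subgroup of $\operatorname{Pic}Y$. By (T1), a torsor under a finite abelian group is connected exactly when its type is injective. Hence $Y^+$ is the maximal connected abelian étale cover of $Y$.

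**Lemma 2.1.** *The group $q^*\operatorname{Pic}Y$ is free of finite rank, and*
$$\operatorname{Pic}\widehat Y\cong\operatorname{Pic}Y^+/q^*\operatorname{Pic}Y.$$
*Moreover, $\widehat Y$ is admissible if and only if $Y^+$ is. In that case their characteristic spaces are isomorphic.*

*Proof.* Write $\operatorname{Pic}Y=M\oplus(\text{torsion})$. The map $q^*$ kills the torsion, because a torsor trivializes the line bundles in its type. It is injective on $M$, by taking norms. So we may identify $M$ with $q^*\operatorname{Pic}Y$.

The splitting makes $\widehat Y$ a torus torsor over $Y^+$ of type $M\hookrightarrow\operatorname{Pic}Y^+$. Now (T2) gives the formula and the assertion about admissibility.

Suppose $Y^+$ is admissible, and put $S=\operatorname{Spec}k[\operatorname{Pic}Y^+/M]$. The quotient $\widehat{Y^+}/S$ is a torsor over $Y^+$ of the same type as $\widehat Y$. By (T1) it is isomorphic to $\widehat Y$. Thus $\widehat{Y^+}\to\widehat Y$ is an $S$-torsor. Its summand of weight $[L]+M$ is $\bigoplus_{m\in M}L\otimes L_m$, the pull-back of $L$ to $\widehat Y$. Its type is therefore the isomorphism $\operatorname{Pic}Y^+/M\to\operatorname{Pic}\widehat Y$, so it is the universal torsor. ∎

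Put $Y_0=X_0$, and $Y_{i+1}=Y_i^+$ as long as $Y_i$ is admissible. These covers correspond to the closed derived series of $\pi_1^{\text{ét}}(X_0)$. Thus $Y_i\to X_0$ is Galois with a solvable group $\Gamma_i$, and $Y_j=Y_i/\Gamma_i^{(j)}$ for $j\le i$. Every connected solvable Galois cover of $X_0$ is dominated by some $Y_i$.

**Proposition 2.2.** *The iteration is defined if and only if all $Y_i$ are admissible. In that case:*

(a) *$X_{i+1}\cong\widehat{Y_i}$ and $\operatorname{Cl}X_{i+1}\cong\operatorname{coker}(\operatorname{Pic}Y_i\to\operatorname{Pic}Y_{i+1})$.*

(b) *Every finite solvable quotient of $\pi_1^{\text{ét}}(X_0)$ has derived length at most $\ell(X)$.*

*Proof.* The first assertion and (a) follow from Lemma 2.1 by induction. If $\operatorname{Cl}X_i=0$, then $\operatorname{Pic}Y_i$ is free: this is clear for $i=0$ and follows from the lemma for $i\ge1$. So $Y_j=Y_i$ for all $j\ge i$, which gives (b). ∎

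## 3. The upper bounds in Theorem A

**Lemma 3.1.** *Let a connected linear group $G$ act on a smooth variety $X_0$. Let $q:Y\to X_0$ be a connected finite étale Galois cover with group $\Gamma$. Then there is an isogeny $\widetilde G\to G$ of connected groups and a lifted action of $\widetilde G$ on $Y$ commuting with $\Gamma$.*

*Proof.* Choose $y_0\in Y$. The orbit map of $q(y_0)$ gives a homomorphism $\pi_1^{\text{ét}}(G)\to\Gamma$. Let $\widetilde G\to G$ be the pointed cover defined by its kernel. In characteristic zero this is an isogeny of algebraic groups [BS].

By the Künneth formula [SGA1, XIII.4.6], the map $\widetilde G\times Y\to X_0$, $(g,y)\mapsto g\,q(y)$, lifts to $Y$. Take the lift sending $(1,y_0)$ to $y_0$. Uniqueness of pointed lifts shows that it is an action and that it commutes with $\Gamma$. ∎

The lifted action has the same complexity, and $\widetilde G$ is reductive if $G$ is.

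**Proposition 3.2.** *Property (RC) holds in cases 1–3 of the introduction. Property (RC) implies that the iteration is defined.*

*Proof.* Finite generation of the class group is a birational invariant of normal varieties. It holds for smooth projective rationally connected varieties. So (RC) makes every $Y_i$ admissible, which proves the second assertion.

*Case 1.* Let $Y$ be a Galois cover with group $\Gamma$. It has a dense $\widetilde G$-orbit, so it is unirational. By Rosenlicht's theorem on units, a unit $u$ on $Y$ is a $\widetilde G$-eigenfunction, say of weight $\chi$. Its norm is a constant and has weight $\chi^{|\Gamma|}$. Since $\widetilde G$ is connected, $\chi=1$. Hence $u$ is constant.

*Case 2.* The normalization $\overline Y$ of $X$ in $k(Y)$ is finite over $X$ and étale in codimension one. It is therefore of Fano type, and so rationally connected [Zh]. The complement of $Y$ in $\overline Y$ has codimension at least two, so $\mathcal O(Y)=k$.

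*Case 3.* Each $Y_i$ is admissible. Its function field is purely transcendental over the invariants of a Borel subgroup [Po]. So $Y_i$ is birational to $\mathbb A^m\times C$, where $C$ is a point or a smooth projective curve. Finite generation of the class group forces $C$ to be rational. Thus every $Y_i$ is rational with constant units, and (RC) follows. ∎

The next lemma controls the deck transformations that are invisible on the $B$-quotient. Part (b) saves the last step in Theorem A.

**Lemma 3.3.** *Let a connected linear group $G$ act on a smooth variety $Y$. Let $\Gamma$ be a finite group of $G$-equivariant automorphisms of $Y$, and let $N$ be the kernel of its action on $k(Y)^B$.*

(a) *$N$ is abelian.*

(b) *If $G$ is reductive, then $N\cap\Gamma^{(1)}$ maps every $B$-stable prime divisor to itself.*

*Proof.* (a) By Rosenlicht's theorem, rational invariants separate general orbits. So $N$ preserves a general orbit $B/S$, and acts on it through $N_B(S)/S$. The commutator subgroup of $N_B(S)/S$ is unipotent, hence torsion-free. So $N^{(1)}$ acts trivially on a general orbit, and $N^{(1)}=1$.

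(b) Let $z\in N\cap\Gamma^{(1)}$ and let $D$ be a $B$-stable prime divisor.

Suppose first that $D$ is $G$-stable. For a $B$-eigenfunction $f\in k(Y)^*$, the function $u=z^*f/f$ is $B$-invariant, hence fixed by $z$. Therefore $u^{\operatorname{ord}z}=1$, and $u$ is constant. So the valuations of $D$ and $zD$ agree on $B$-eigenfunctions. A $G$-invariant valuation is determined by its values on these functions (Luna–Vust; see [Ti, §19]). Hence $zD=D$.

Otherwise, choose a minimal parabolic subgroup $P\supsetneq B$ that does not stabilize $D$. It acts on $P/B=\mathbb P^1$ through a homomorphism $\theta:P\to\mathrm{PGL}_2$. Let $\mathcal D$ be the set of $B$-stable prime divisors that are not $P$-stable. The group $\Gamma$ permutes $\mathcal D$. For $E\in\mathcal D$ put
$$\widetilde E=\{(y,pB):p^{-1}y\in E\}\subset Y\times\mathbb P^1 .$$
This is a $P$-stable prime divisor that dominates $Y$. For general $y$, its fibre $\widetilde E_y\subset\mathbb P^1$ is finite, nonempty and stable under the stabilizer $P_y$. Two distinct members of $\mathcal D$ have disjoint fibres over a general $y$.

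The dimension of $\theta(P_y)$ is constant on a dense open set, so there are two cases.

*The group $\theta(P_y)$ is infinite for general $y$.* Its identity component fixes $\widetilde E_y$ pointwise. A nontrivial element of $\mathrm{PGL}_2$ has at most two fixed points, so $|\mathcal D|\le2$. Hence $\Gamma^{(1)}$ acts trivially on $\mathcal D$.

*The group $\theta(P_y)$ is finite for general $y$.* The element $z$ acts trivially on $k(Y\times\mathbb P^1)^P\cong k(Y)^B$. By Rosenlicht's theorem, $(zy,t)\in P\cdot(y,t)$ for general $(y,t)$. Fix a general $y$. The set $\{\theta(p):py=zy\}$ is finite, and all but finitely many points of $\mathbb P^1$ are fixed by one of its elements. So it contains the identity. It follows that $\widetilde D_{zy}=\widetilde D_y$ for general $y$, and hence $zD=D$. ∎

**Proof of the upper bounds in Theorem A.** The number $d(c)$ is finite by Theorem B, which is proved independently in §4.

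For any $i$, lift the action to $Y_i$ by Lemma 3.1, and let $B$ be a Borel subgroup of the lifted group. The field $k(Y_i)^B$ is the function field of a $c$-fold dominated by $Y_i$. This $c$-fold is rationally connected. With $N$ as in Lemma 3.3, we get $\Gamma_i/N\in\mathcal C_c$, so
$$\Gamma_i^{(d(c))}\subseteq N.\tag{1}$$

Take $i=d(c)+2$. By (1) and Lemma 3.3(a), $\Gamma_i^{(i-1)}=1$, so $Y_i=Y_{i-1}$. Proposition 2.2(a) gives $\ell(X)\le d(c)+2$.

Now let $G$ be reductive. Put $r=\max\{1,d(c)\}$ and $i=r+1$. The Galois group of $Y_{r+1}\to Y_r$ is $\Gamma_i^{(r)}\subseteq N\cap\Gamma_i^{(1)}$. By Lemma 3.3(b), it preserves every $B$-stable prime divisor of $Y_{r+1}$. Since the cover is étale, each such divisor is the pull-back of its image. These divisors generate $\operatorname{Pic}Y_{r+1}$, because $B$ is connected and solvable [FMSS, Theorem 1]. Proposition 2.2(a) gives $\operatorname{Cl}X_{r+1}=0$. ∎

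## 4. Solvable groups acting on rationally connected varieties

The class $\mathcal C_n$ is closed under subgroups. It is also closed under quotients: if $\Gamma$ acts faithfully on a function field $E$, then $\Gamma/N$ acts faithfully on $E^N$. Any birational action of a finite group can be made regular on a smooth projective model.

We use four known results.

* **(KZ)** An abelian $p$-group in $\mathcal C_n$ has rank at most $2n$ (Kollár–Zhuang [KZ, §3]).
* **(IP)** If all irreducible characters of a finite $p$-group have degree at most $b$, it has an abelian subgroup of index at most $b^4$ (Isaacs–Passman; [I1, Theorem 12.26]).
* **(CD)** A finite group with an abelian subgroup of index $m$ has a characteristic abelian subgroup of index at most $m^2$ (Chermak–Delgado; [I2, Theorem 1.41]).
* **(Ne)** An irreducible solvable subgroup of $\mathrm{GL}_r(\mathbb F_p)$ has derived length at most $8+5\log_9(r/8)$ (Newman [Ne]; see also [MW, §3]).

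We first prove a Jordan-type bound for $p$-groups of derived length at most three. We then show that this special case controls all solvable groups.

### 4.1. Large abelian subgroups of $p$-groups

As in [KZ], the geometric input is $\chi(\mathcal O)=1$. Bounds related to the next lemma appear in [Ha]. We give a direct proof.

**Lemma 4.1.** *Let $P\in\mathcal C_n$ be a $p$-group and let $z\in P$ be central of order $p$. Then $z$ acts nontrivially on some irreducible representation of $P$ of degree at most $p^{2n}$.*

*Proof.* Let $p^s$ be the least degree of an irreducible representation on which $z$ acts nontrivially. All irreducible degrees are powers of $p$, so $p^s$ divides the degree of every such representation.

Let $P$ act faithfully on the function field $E$ of a rationally connected $n$-fold. Choose a smooth projective $P$-equivariant model $W$ of $E^{\langle z\rangle}$. It is rationally connected, so $\chi(W,\mathcal O_W)=1$. Let $\nu:W'\to W$ be the normalization in $E$, and let $\zeta$ be a primitive $p$-th root of unity.

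The $\zeta$-eigensheaf $L$ of $z$ in $\nu_*\mathcal O_{W'}$ is reflexive of rank one, hence invertible. It is $P$-linearized because $z$ is central. The element $z$ acts trivially on $W$ and by $\zeta^j$ on $L^j$. It therefore acts by $\zeta^j$ on each $H^i(W,L^j)$. Hence
$$p^s\mid\chi(W,L^j)\qquad\text{whenever }p\nmid j.$$

By Riemann–Roch there is $h\in\mathbb Q[x]$ of degree at most $n$ with $h(j)=\chi(W,L^j)$ for all $j\in\mathbb Z$. The polynomial $f(x)=h(1+px)$ maps $\mathbb Z$ into $p^s\mathbb Z$. So $f(x)=\sum_{i=0}^na_i\binom xi$ with all $a_i\in p^s\mathbb Z$. Then
$$1=h(0)=\sum_{i=0}^na_i\binom{-1/p}{i}\in\frac{p^s}{p^n\,n!}\,\mathbb Z .$$
Thus $s\le n+v_p(n!)\le2n$. ∎

**Lemma 4.2.** *A metabelian $p$-group $P\in\mathcal C_n$ has an abelian subgroup of index at most $p^{8n}$.*

*Proof.* By (IP), it suffices to show that every nontrivial irreducible representation $V$ has degree at most $p^{2n}$. Passing to a quotient of $P$, we may assume that $V$ is faithful. Then the centre of $P$ is cyclic, and its element $z$ of order $p$ lies in every nontrivial normal subgroup. So Lemma 4.1 provides a faithful irreducible representation of degree at most $p^{2n}$.

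It remains to recall why all faithful irreducible representations of $P$ have the same degree. Let $A$ be maximal among abelian subgroups containing $P^{(1)}$. Then $A$ is normal and equals its own centralizer. In a faithful irreducible representation, the weights of $A$ are conjugate under $P$. Their stabilizers are conjugate and contain $P^{(1)}$, so they all equal one subgroup $T$. This subgroup preserves every weight space, so it centralizes $A$. Hence $T=A$, and Clifford's theorem shows that the degree is $[P:A]$. ∎

**Proposition 4.3.** *A $p$-group $P\in\mathcal C_n$ with $P^{(3)}=1$ has a characteristic abelian subgroup of index at most $p^{32n}$.*

*Proof.* Lemma 4.2 gives an abelian subgroup $P_1/P^{(2)}$ of index at most $p^{8n}$ in $P/P^{(2)}$. Since $P^{(2)}$ is abelian, $P_1$ is metabelian. Applying the lemma to $P_1$ gives an abelian subgroup of index at most $p^{16n}$ in $P$. Now apply (CD). ∎

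### 4.2. The upper bound in Theorem B

A *normal section* of $\Gamma$ is a quotient $Q=M/L$, where $L\subseteq M$ are normal subgroups of $\Gamma$. For solvable $\Gamma$, let $\delta(Q)$ be the least $j$ such that $\Gamma^{(j)}$ centralizes $Q$.

If a group acts trivially on $M/L$ and on $L/K$, its commutator subgroup acts trivially on $M/K$, by the three subgroups lemma. So for normal subgroups $K\subseteq L\subseteq M$ of $\Gamma$,
$$\delta(M/K)\le1+\max\{\delta(M/L),\delta(L/K)\}.\tag{2}$$

**Lemma 4.4.** *Let $\Gamma$ be finite and solvable. Let $Q$ be a normal section of order dividing $p^m$, where $m\ge8$. Then*
$$\delta(Q)\le e:=\lceil5\log_9(m/8)\rceil+9.$$

*Proof.* Let $V_1,\dots,V_t$ be the successive factors of a $\Gamma$-chief series of $Q$, with $|V_i|=p^{r_i}$. Put $w_i=2^{\delta(V_i)}$ and $\beta=5\log_92$. Since $\beta>1$, (Ne) gives
$$\sum_iw_i\le2^8\sum_i(r_i/8)^\beta\le2^8(m/8)^\beta\le2^{e-1}.$$

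We now use the Gilbert–Moore construction from coding theory. Place consecutive half-open intervals of lengths $2w_1,\dots,2w_t$ inside $[0,2^e)$. Call an interval *dyadic* if it is $[a2^s,(a+1)2^s)$ for integers $a,s\ge0$. The $i$-th of our intervals contains a dyadic interval $J_i$ of length $w_i$.

For a dyadic interval $J$ of length $2^s$, the indices $i$ with $J_i\subseteq J$ are consecutive. They determine a normal section $Q_J$, which is trivial if there are no such indices. We claim that $\delta(Q_J)\le s$.

This is clear if $Q_J$ is trivial or if $J$ is one of the $J_i$. Otherwise $s\ge1$, and each $J_i\subseteq J$ lies in one half of $J$. The claim then follows from (2) by induction on $s$. Taking $J=[0,2^e)$ proves the lemma. ∎

Now let $\Gamma\in\mathcal C_n$ be solvable, and put
$$e=\lceil5\log_9(4n)\rceil+9,\qquad K=\Gamma^{(e)}.$$
By Lemma 4.4, for every prime $p$, the group $K$ centralizes every normal section of order dividing $p^{32n}$. By (KZ), this includes all chief factors of $\Gamma$. Hence $K$ is nilpotent.

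Suppose $K^{(2)}\ne1$. Then some Sylow subgroup $K_p$ has $K_p^{(2)}\neq1$. The group $P=K_p/K_p^{(3)}$ is a normal section of $\Gamma$ of derived length exactly three, and it lies in $\mathcal C_n$.

By Proposition 4.3, $P$ has a characteristic abelian subgroup $A$ with $|P/A|\le p^{32n}$. Then $P/A$ is a normal section of $\Gamma$, so $K$ centralizes it. In particular $P/A$ is abelian. This gives $P^{(2)}=1$, a contradiction.

Therefore $K^{(2)}=1$. Since $5\log_94<4$,
$$\operatorname{dl}\Gamma\le\lceil5\log_9(4n)\rceil+11<5\log_9n+16.\qquad∎$$

### 4.3. The lower bound in Theorem B

We use the wreath products familiar from the theory of solvable linear groups [Ne]. Let $H=\mathbb F_3^2\rtimes\mathrm{GL}_2(\mathbb F_3)$, acting on the nine points of $\mathbb F_3^2$. The involution $\iota=-1$ lies in $H^{(3)}$. The group $H^{(4)}$ consists of the translations, and $H^{(5)}=1$.

**Lemma 4.5.** *For a nontrivial solvable group $A$, the group $F=A^9\rtimes H$ has derived length $\operatorname{dl}A+5$.*

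*Proof.* We have $F^{(5)}\subseteq A^9$. It suffices to show that $F^{(5)}$ maps onto one factor.

For $a\in A$ and $v\in\mathbb Z^9$, let $a^v\in A^9$ have coordinates $a^{v_x}$. If $a^v\in F^{(i)}$ and $h\in H^{(i)}$, taking their commutator gives $a^{(h-1)v}\in F^{(i+1)}$.

Let $x,y$ be a basis of $\mathbb F_3^2$. Let $\tau$ be translation by $y$, and let $e_x\in\mathbb Z^9$ be the basis vector at $x$. Then $a^v\in F^{(5)}$ for both
$$v=(\tau-1)^5e_x=9(1-\tau^2)e_x$$
and
$$v=(\tau-1)(\iota-1)^4e_x=8(\tau-1)(e_x-e_{-x}).$$
The $x$-coordinates of these vectors are $9$ and $-8$. So the product of the two elements has $x$-coordinate $a$. ∎

Start with $S_4\subset\mathrm{PGL}_2$, which has derived length $3$, and apply the lemma $j=\lfloor\log_9n\rfloor$ times. The resulting group acts faithfully on $(\mathbb P^1)^{9^j}$, hence on $(\mathbb P^1)^n$. Its derived length is
$$5\lfloor\log_9n\rfloor+3>5\log_9n-2.\tag{3}$$
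This completes the proof of Theorem B. ∎

### 4.4. Small dimensions

The following values come from known classifications and are not claimed as new. For solvable subgroups of the plane Cremona group, see also [FH].

A finite solvable subgroup of $\mathrm{PGL}_2$ is cyclic, dihedral, $A_4$ or $S_4$. So $d(1)=3$, and finite solvable subgroups of $\mathrm{GL}_2$ have derived length at most $4$.

The Hessian group $\mathbb F_3^2\rtimes\mathrm{SL}_2(\mathbb F_3)\subset\mathrm{PGL}_3$ has derived length $4$, so $d(2)\ge4$. Conversely, a solvable $\Gamma\in\mathcal C_2$ acts on a conic bundle or minimally on a del Pezzo surface.

For a conic bundle, let $F$ be the kernel of the action on the base. Then $\Gamma^{(3)}\subseteq F$. The group $F$ is cyclic, dihedral, $A_4$ or $S_4$, so $\operatorname{dl}\operatorname{Aut}F\le3$. Hence $\Gamma^{(3)}$ is central in $F$, and $\Gamma^{(4)}=1$.

For del Pezzo surfaces we use [DI, §§4, 6].

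* On $\mathbb P^2$, the group embeds in $\mathrm{GL}_2$, in $(k^*)^2\rtimes S_3$, or in the Hessian group.
* On $\mathbb P^1\times\mathbb P^1$, we have $\Gamma^{(1)}\subset\mathrm{PGL}_2\times\mathrm{PGL}_2$.
* In degrees $6,5,4$, it embeds in $(k^*)^2\rtimes(S_3\times\mathbb Z/2)$, $S_5$ and $(\mathbb Z/2)^4\rtimes S_5$, respectively.
* In degree $3$, it embeds in $(\mathbb Z/3)^3\rtimes S_4$, $S_5$, $3^{1+2}\rtimes\mathbb Z/4$ or $\mathbb Z/8$.
* In degree $2$ it embeds in $\mathbb Z/2\times\mathrm{PGL}_3$, and in degree $1$ in $\mathrm{GL}_2$.

In every case $\operatorname{dl}\Gamma\le4$. Thus $d(2)=4$.

## 5. Sharpness

**Equality in Theorem A.** For $c=0$, take $X=\mathrm{SL}_2/N(T)$, with $T$ a maximal torus. Then $\operatorname{Cl}X=\mathbb Z/2$, and $X_1=\mathrm{SL}_2/T$ has class group $\mathbb Z$. So $\ell(X)=2$.

Let $c\ge1$. Choose a solvable group $\Gamma$ of derived length $d=d(c)\geq 1$ acting faithfully on a smooth projective rationally connected $c$-fold $W$. Let
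$$\pi:V=\mathbb P(\mathcal O_W\oplus\omega_W)\to W,$$
with its natural action of $\Gamma\times\mathbb G_m$.

No element $\gamma\neq1$ of $\Gamma$ fixes a prime divisor of $V$ pointwise. Indeed, such a divisor would be the preimage of a divisor $D\subset W$ fixed pointwise by $\gamma$. At a general point of $D$, the differential of $\gamma$ is a nontrivial pseudoreflection. Its determinant is not $1$, so $\gamma$ acts nontrivially on the fibre of $\pi$.

Let $V'$ be the blow-up of $V$ at a free $\Gamma$-orbit in the zero section. Both actions lift to $V'$, and $\Gamma$ permutes the exceptional divisors freely. So the locus $U\subseteq V'$ where $\Gamma$ acts freely has complement of codimension at least two.

Put $X=V'/\Gamma$. It has a $\mathbb G_m$-action of complexity $c$. By purity of the branch locus, $X_{\rm reg}=U/\Gamma$. The smooth projective rationally connected variety $V'$ is simply connected, and so is $U$. Hence $X$ has property (RC), and $Y_i=U/\Gamma^{(i)}$.

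The exceptional divisors have distinct classes in $\operatorname{Pic}Y_d=\operatorname{Pic}V'$. These classes are not fixed by $\Gamma^{(d-1)}\ne1$, so they are not pulled back from $Y_{d-1}$. By Proposition 2.2(a), $\operatorname{Cl}X_d\ne0$. Thus $\ell(X)=d(c)+1$. This completes the proofs of Theorem A and Corollary C(a). ∎

**Proof of Corollary C(b).** The upper bound follows from Theorems A and B, applied to the trivial group.

For the lower bound, take $W=(\mathbb P^1)^{n-1}$ with the group $\Gamma$ from §4.3. Form $V$ as above, without blowing up. Let $S_0,S_\infty$ be its two $\mathbb G_m$-fixed sections, and put $\Delta=(1-\varepsilon)(S_0+S_\infty)$. For small rational $\varepsilon>0$, the pair $(V,\Delta)$ is klt and
$$-(K_V+\Delta)=\varepsilon(S_0+S_\infty)-\pi^*K_W$$
is ample. The boundary is $\Gamma$-invariant, and $V\to V/\Gamma$ is étale in codimension one. So $V/\Gamma$ is a Fano type $n$-fold. By Proposition 2.2(b) and (3),
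$$\ell(V/\Gamma)\ge\operatorname{dl}\Gamma>5\log_9(n-1)-2.\qquad∎$$

**Homogeneous examples.** The binary octahedral group in $\mathrm{SL}_2$ has derived length $4$. Applying Lemma 4.5 $j$ times gives a finite group $F\subset\mathrm{SL}_m$ of derived length $5j+4$, where $m=2\cdot9^j$. The space $\mathrm{SL}_m/F$ has complexity $m(m-1)/2$, and its length is at least $5j+4$ by Proposition 2.2(b). So homogeneous spaces already attain the bound $4$ in complexity one, and logarithmic growth in the complexity is unavoidable for them too.
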